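\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hypothesis}{Small Set Expansion Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\hit}{\mathrm{hit}}

\begin{document}

\title{Via Water-Filling:\\ An $O(\sqrt\Delta)$ Guarantee for Stochastic Scheduling with Precedence Constraints, and a Nearly Matching Hardness Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We schedule jobs with independent random processing times on identical parallel machines, subject to precedence constraints and release dates, to minimize the expected total weighted completion time. The best known performance guarantee, due to Skutella and Uetz, is linear in an upper bound $\Delta$ on the squared coefficients of variation. We give a polynomial-time policy with guarantee $O(\sqrt{1+\Delta})$ for any number of machines. It rounds an LP built on the water-filling inequalities that von Aspern, Schulz, and Vairo recently introduced for jobs without side constraints. We then show that the square root is the correct order of growth under the Small Set Expansion Hypothesis: approximating the optimum within some factor of order $\sqrt{\Delta/\log\Delta}$ is NP-hard, even for unit weights and precedence constraints of height two. In particular, the hypothesis excludes a constant guarantee for arbitrary distributions.
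\end{abstract}

\section{Introduction}

Scheduling interdependent jobs of uncertain duration is a basic task in project management and parallel computing. Its standard min-sum version is written $P\vert r_j, prec\vert \E[\sum w_jC_j]$ in three-field notation \cite{GLLR}. There are $m$ identical machines and a set $N=\{1,\dots,n\}$ of jobs, partially ordered by $\prec$. Job $j$ has a weight $w_j>0$, a release date $r_j\ge0$, and a random processing time $P_j\ge0$ with mean $\mu_j>0$. It runs on one machine without interruption, and its start time $S_j$ cannot be earlier than $r_j$ or than the completion of any job $i\prec j$. The $P_j$ are independent and have known distributions, but the value of $P_j$ is learned only at the completion time $C_j=S_j+P_j$.

A \emph{policy} decides when to start which job on the basis of what it has observed so far, and it may leave machines idle. Let $\OPT$ be the infimum of $\E[\sum_j w_jC_j]$ over all policies. A policy has \emph{performance guarantee} $\alpha$ if its expected cost is at most $\alpha\cdot\OPT$. Guarantees are usually expressed in terms of a number $\Delta$ with $\mathrm{Var}[P_j]\le\Delta\mu_j^2$ for all $j$. This paper asks how they must grow with $\Delta$.

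\smallskip
\noindent\textbf{Precedence constraints:}
For deterministic processing times, a constant factor was obtained by Hall, Schulz, Shmoys, and Wein \cite{HSSW} and later improved \cite{Li,QS}. M\"ohring, Schulz, and Uetz \cite{MSU} brought LP relaxations in completion-time variables to stochastic scheduling. Skutella and Uetz \cite{SU} extended this approach to precedence constraints on parallel machines, using a version of the delay list algorithm of Chekuri, Motwani, Natarajan, and Stein \cite{CMNS}. In the tradition of Graham \cite{Graham}, they bound the completion time of a job by the length of a chain of predecessors and the volume per machine of the jobs ahead of it. Their guarantee is linear in $\Delta$. To our knowledge, this dependence has not been improved since; see the overviews in \cite{AHSU,GMZ}.

\smallskip
\noindent\textbf{Beyond linear dependence on $\Delta$:}
More is known without side constraints. For unit weights, Im, Moseley, and Pruhs \cite{IMP} gave an $O(\log^2n+m\log n)$ guarantee, and stronger results hold for Bernoulli jobs \cite{AHSU,GMZ}, including a quasi-polynomial-time approximation scheme \cite{Hwang}. For arbitrary weights, the known guarantees of the WSEPT rule were linear in $\Delta$ \cite{JS,MSU} until von Aspern, Schulz, and Vairo \cite{ASV} proved a bound of $O(\sqrt\Delta)$. Their idea is to replace the average machine load by a water-filling bound, in which a very long job blocks one machine and no more. They apply this bound to each realization and then take expectations. It is the starting point of our work. Their analysis uses the freedom to sort the jobs by $w_j/\mu_j$, which precedence constraints take away.

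\smallskip
\noindent\textbf{Hardness of approximation:}
Computing $\OPT$ is \#P-hard even without side constraints \cite{MPUZ}. With precedence constraints, the deterministic problem is hard to approximate within $2-\varepsilon$ under a variant of the Unique Games Conjecture \cite{BK09}. We know of no earlier lower bound for this problem that grows with $\Delta$ and applies to all polynomial-time policies.

\smallskip
\noindent\textbf{New results:}
We determine the dependence on $\Delta$ up to a factor of $O(\sqrt{\log\Delta})$, where the lower bound is conditional.

First, we prove a stochastic version of Graham's bound in which the volume per machine is replaced by the water level. It loses only a constant factor, whatever the distributions.

Second, we obtain the performance guarantee $O(\sqrt{1+\Delta})$. The water-filling inequalities do not keep the water level low by themselves. We show that they do once a few well-chosen jobs are deferred, and that the successors of these jobs can afford to wait.

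Third, we prove that, under the Small Set Expansion Hypothesis \cite{RS}, approximation within some factor of order $\sqrt{\Delta/\log\Delta}$ is NP-hard. The hard step is precisely the choice of the jobs to defer.

Section~\ref{sec:lp} states the relaxation, and Section~\ref{sec:graham} describes the policy and proves the Graham-type bound. Section~\ref{sec:upper} derives the performance guarantee, and Section~\ref{sec:hard} contains the hardness result.

\section{An LP Relaxation for $P\vert r_j,prec\vert\E[\sum w_jC_j]$}\label{sec:lp}

We write $i\preceq j$ if $i\prec j$ or $i=j$, and $(y)_+=\max\{y,0\}$. For a vector $p\in\mathbb{R}^N_{\ge0}$ and $J\subseteq N$, let $p(J)=\sum_{j\in J}p_j$, and let $p_J$ be $p$ with all entries outside $J$ set to zero. We put $\Gamma=\lceil\sqrt{2+\Delta}\rceil$, so that $\Gamma\ge2$ and $\E[P_j^2]\le\Gamma^2\mu_j^2$.

For $v\ge0$, define the \emph{water level}
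\begin{equation}\label{eq:tau}
\tau(p,v)=\max\Big\{t\ge0:\ mt\le v+\sum_{j\in N}\min\{p_j,t\}\Big\},\qquad \tau(p)=\tau(p,0).
\end{equation}
The quantity $\tau(p)$ is the water level of \cite{ASV}. The second argument adds a volume $v$ of work that may be spread freely over the machines.

\begin{lemma}\label{lem:tau}
Let $p,p'\in\mathbb{R}^N_{\ge0}$ and $v\ge0$.
\begin{enumerate}
\item[(a)] The inequality in \eqref{eq:tau} holds exactly for $t\in[0,\tau(p,v)]$, and it is tight at $t=\tau(p,v)$.
\item[(b)] $\tau$ is non-decreasing in $p$ and $v$, and concave in $v$.
\item[(c)] $\tau(p+p',v)\le\tau(p,v+p'(N))\le\tau(p,v)+p'(N)$. In particular, $\tau(p)\le p(N)$.
\item[(d)] In any schedule with processing times $p$, the total time during which all $m$ machines process jobs of $J$ is at most $\tau(p_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(t)=v+\sum_j\min\{p_j,t\}-mt$ is concave and piecewise linear with integer slopes. It is nonnegative at $0$ and tends to $-\infty$. This gives (a). It also shows that all slopes to the right of $\tau(p,v)$ are at most $-1$, which is the second inequality in (c). The first follows from $\min\{p_j+p_j',t\}\le\min\{p_j,t\}+p_j'$. In (b), monotonicity is clear, and concavity holds because the pairs $(t,v)$ satisfying the inequality in \eqref{eq:tau} form a convex set. In (d), if the total time is $t$, then each job $j\in J$ contributes at most $\min\{p_j,t\}$ to a volume of $mt$.
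\end{proof}

For $\nu\ge0$, let $h_\nu(y)=2\nu\min\{y,\nu\}-\min\{y,\nu\}^2$. This function is non-decreasing on $\mathbb{R}_{\ge0}$ and satisfies $h_\nu(y)\ge\nu\min\{y,\nu\}$. Define
\[
\Phi(p)=\max_{\nu\ge0}\ \frac12\Big(\sum_{j\in N}h_\nu(p_j)-m\nu^2\Big)\ \ge0,\qquad F(J)=\E[\Phi(P_J)].
\]
Our relaxation has a variable $x_j$ for the expected completion time of each job. It minimizes $\sum_jw_jx_j$ subject to
\begin{subequations}\label{LP}
\begin{align}
\sum_{j\in J}\mu_jx_j&\ge F(J)&&\text{for all }J\subseteq N,\label{lp:water}\\
x_i&\le x_j&&\text{for all }i\prec j,\label{lp:prec}\\
x_j&\ge\mu_j&&\text{for all }j\in N,\label{lp:mean}\\
\sum_{i\preceq j}\E[(P_i-2x_j)_+]&\le2x_j&&\text{for all }j\in N.\label{lp:tail}
\end{align}
\end{subequations}
We denote its optimal value by $\LP$. Constraints \eqref{lp:water} are the stochastic water-filling inequalities of \cite{ASV}, without their additive term $\sum_{j\in J}\mu_j^2$ and written with the parameter $\nu$ of \cite[Lemma~1]{ASV}. The left-hand side of \eqref{lp:tail} is non-increasing in $x_j$, so this constraint is just a lower bound on $x_j$. It is the usual estimate of an expected maximum by a sum of tails; compare \cite{KRT}.

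\begin{theorem}\label{thm:valid}
For every policy of finite expected cost, $x_j=\E[C_j]$ is feasible for \eqref{LP}. Hence $\LP\le\OPT$.
\end{theorem}

\begin{proof}
Fix a realization, a set $J$, and $\nu\ge0$, and let $y_j=\min\{P_j,\nu\}$. If $J'$ is the set of jobs of $J$ on one machine, then
\[
2\sum_{j\in J'}P_jS_j\ \ge\ y(J')^2-\sum_{j\in J'}y_j^2\ \ge\ 2\nu\,y(J')-\nu^2-\sum_{j\in J'}y_j^2\ =\ \sum_{j\in J'}h_\nu(P_j)-\nu^2 .
\]
Summing over the machines and maximizing over $\nu$ gives $\sum_{j\in J}P_jS_j\ge\Phi(P_J)$. A policy chooses $S_j$ without knowing $P_j$, so $\E[P_jS_j]=\mu_j\E[S_j]\le\mu_jx_j$. This proves \eqref{lp:water}. Constraints \eqref{lp:prec} and \eqref{lp:mean} are immediate.

For \eqref{lp:tail}, let $M=\max_{i\preceq j}P_i$. Then $\E[M]\le x_j$, and so $\Pr[M\le2x_j]\ge1/2$. For each $i\preceq j$, consider the event that $i$ is the only job $\preceq j$ that is longer than $2x_j$. These events are disjoint. By independence,
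\[
x_j\ge\E[M]\ge\sum_{i\preceq j}\E[P_i\mathbf{1}\{P_i>2x_j\}]\cdot\Pr[M\le2x_j]\ge\frac12\sum_{i\preceq j}\E[(P_i-2x_j)_+].\qedhere
\]
\end{proof}

\section{A Water-Level Version of Graham's Bound}\label{sec:graham}

Release dates and long chains enter the analysis through
\[
\ell_j(p)=p_j+\max\Big\{r_j,\ \max_{i\prec j}\ell_i(p)\Big\}.
\]
Equivalently, $\ell_j(p)$ is the maximum of $r_i+p(Q)$ over all chains $Q$ with last job $j$, where $i$ is the first job of $Q$. We abbreviate $\ell_j=\ell_j(P)$. Every feasible schedule has $C_j\ge\ell_j$, so
\begin{equation}\label{eq:chain}
\sum_jw_j\E[\ell_j]\le\OPT.
\end{equation}

Our policy is specified by a number $T>0$ and an integer \emph{class} $\kappa_j$ for each job, with $\kappa_i\le\kappa_j$ whenever $i\prec j$. Let $I(t)$ be the total time in $[0,t]$ during which at least one machine is idle. Job $j$ is \emph{eligible} at time $t$ if $t\ge r_j$, its predecessors are complete, and $I(t)\ge T2^{\kappa_j}$. The \emph{idle-clock policy} starts an arbitrary unstarted eligible job whenever there is one and a machine is free. Making jobs wait for accumulated idle time is an idea from the delay list algorithm \cite{CMNS,SU}; here one clock serves all jobs. Let $N_k=\{j:\kappa_j\le k\}$.

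\begin{theorem}\label{thm:graham}
If $\E[\tau(P_{N_k})]\le T2^k$ for all $k\in\mathbb{Z}$, then the idle-clock policy satisfies
\[
\E[C_j]\le 2\,T2^{\kappa_j}+6\,\E[\ell_j]\qquad\text{for all }j\in N.
\]
\end{theorem}

The difficulty is that a long chain gives later classes time to enter the machines, and its length is positively correlated with the water level. We separate the two with a functional form of the van den Berg--Kesten inequality \cite{vdBK,GR}, whose short proof we include.

\begin{lemma}\label{lem:bk}
For non-decreasing functions $f_1,f_2:\mathbb{R}^N_{\ge0}\to\mathbb{R}_{\ge0}$,
\[
\E\Big[\max_{Q\subseteq N}f_1(P_Q)\,f_2(P_{N\setminus Q})\Big]\le\E[f_1(P)]\cdot\E[f_2(P)].
\]
\end{lemma}

\begin{proof}
Let $P'$ be an independent copy of $P$, let $P^{i}=(P'_1,\dots,P'_i,P_{i+1},\dots,P_n)$, and let $M_i=\max_Qf_1(P_Q)f_2(P^{i}_{N\setminus Q})$. Condition on all variables except $P_i$ and $P_i'$. Splitting the maximum according to whether $i\in Q$, we obtain non-decreasing functions $a,b$ with
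\[
M_{i-1}=\max\{a(P_i),b(P_i)\}\qquad\text{and}\qquad M_i=\max\{a(P_i),b(P_i')\}.
\]
For every $t$, one of the events $a(P_i)\le t$ and $b(P_i)\le t$ contains the other. So $\Pr[M_{i-1}\le t]$ is the minimum of their probabilities, while $\Pr[M_i\le t]$ is the product. Thus $\E[M_0]\le\dots\le\E[M_n]\le\E[f_1(P)f_2(P')]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graham}]
We first show, by induction along $\prec$, that every realization satisfies
\begin{equation}\label{eq:clock}
I(C_j)\le T2^{\kappa_j}+\ell_j.
\end{equation}
When $j$ becomes eligible, the clock shows the largest of $T2^{\kappa_j}$, $I(r_j)\le r_j$, and the values $I(C_i)$ for $i\prec j$. By induction and $\kappa_i\le\kappa_j$, this is at most $T2^{\kappa_j}+\ell_j-P_j$. The clock then stands still until $j$ starts, and it advances by at most $P_j$ while $j$ runs. This proves \eqref{eq:clock}.

Let $K\ge\kappa_j$ be the largest integer with $T2^K\le T2^{\kappa_j}+\ell_j$. By \eqref{eq:clock}, only jobs of $N_K$ start before $C_j$. Let $Q$ be a chain that attains $\ell_j$, so $P(Q)\le\ell_j=\ell_j(P_Q)$. At each moment before $C_j$, a machine is idle, or a job of $Q$ runs, or all machines process jobs of $N_K\setminus Q$. Lemma~\ref{lem:tau}(d) therefore gives
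\[
C_j\le T2^{\kappa_j}+2\ell_j+\tau(P_{N_K\setminus Q}).
\]
If $K>\kappa_j$, then $\ell_j\ge T2^{K-1}$. Hence
\[
\tau(P_{N_K\setminus Q})\le\tau(P_{N_{\kappa_j}})+\sum_{k>\kappa_j}\mathbf{1}\{\ell_j(P_Q)\ge T2^{k-1}\}\;\tau(P_{N_k\setminus Q}).
\]
Apply Lemma~\ref{lem:bk} to each term of the sum, with $f_1(p)=\mathbf{1}\{\ell_j(p)\ge T2^{k-1}\}$ and $f_2(p)=\tau(p_{N_k})$. The expectation of the right-hand side is then at most
\[
T2^{\kappa_j}+\sum_{k>\kappa_j}T2^k\Pr[\ell_j\ge T2^{k-1}]\le T2^{\kappa_j}+4\,\E[\ell_j].\qedhere
\]
\end{proof}

\section{An $O(\sqrt\Delta)$ Approximation Guarantee}\label{sec:upper}

We now choose the classes by rounding the relaxation.

\begin{theorem}\label{thm:upper}
Every instance of $P\vert r_j,prec\vert\E[\sum w_jC_j]$ has an idle-clock policy with performance guarantee $O(\sqrt{1+\Delta})$, where the hidden constant is absolute. If the distributions are given as finite lists of rational values and probabilities, such a policy can be computed in deterministic polynomial time.
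\end{theorem}

The level sets of an LP solution cannot be used as they are. To see why, take $m/q$ unconstrained jobs that have length $1$ with probability $q=1/(1+\Delta)$ and length $0$ otherwise, and let $m$ grow. In a random list, only a vanishing fraction of the jobs has to wait, so the LP has a solution with $x_j=q+o(1)$ for all $j$. Yet the water level is at least $1$ with probability close to $1/2$, a gap of order $\Delta$. Removing any constant fraction of the jobs makes the expected water level tend to zero. The next lemma quantifies this effect in general.

\subsection{Lowering the Water Level}

For $t>0$, call job $j$ \emph{$t$-risky} if $\E[(P_j-t)_+]>\mu_j/4$, and \emph{$t$-safe} otherwise. A $t$-risky job satisfies
\begin{equation}\label{eq:risky}
\Pr[P_j>t]>\frac1{16\Gamma^2}\qquad\text{and}\qquad\mu_j>\frac t{\Gamma^2}.
\end{equation}
Indeed, $\mu_j/4<\Gamma\mu_j\sqrt{\Pr[P_j>t]}$ by Cauchy--Schwarz, and $\mu_j/4<\Gamma^2\mu_j^2/(4t)$ because $(y-t)_+\le y^2/(4t)$.

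\begin{lemma}\label{lem:lower}
Let $A$ and $B$ be the sets of $t$-safe and $t$-risky jobs in a set $J$. Let $R\subseteq B$ and $z=\mu(A)+|R|\,t/\Gamma^2$. Then
\[
F(J)\ge\frac z{20}\Big(\E[\tau(P_{J\setminus R})]-3t\Big).
\]
\end{lemma}

\begin{proof}
We choose the parameter in the definition of $\Phi$ as $\nu=\tau(P_{B\setminus R},\mu(A))$. This random variable is independent of the jobs in $A\cup R$. By Lemma~\ref{lem:tau}(b,c) and Jensen's inequality,
\[
\E[\tau(P_{J\setminus R})]\le\E[\tau(P_{B\setminus R},P(A))]\le\E[\nu].
\]

Condition on $P_{B\setminus R}$, and suppose that $\nu\ge3t$. By Lemma~\ref{lem:tau}(a),
\[
\sum_{j\in B\setminus R}h_\nu(P_j)\ge\nu\sum_{j\in B\setminus R}\min\{P_j,\nu\}=m\nu^2-\nu\mu(A).
\]
For the other jobs we use $h_\nu(P_j)\ge h_\nu(\min\{P_j,t\})\ge\frac53\nu\min\{P_j,t\}$. The expectation of the last expression is at least $\frac54\nu\mu_j$ for $j\in A$. For $j\in R$, it is at least $\frac53\nu t/(16\Gamma^2)\ge\nu t/(10\Gamma^2)$ by \eqref{eq:risky}. Adding up,
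\[
2\,\E[\Phi(P_J)\mid P_{B\setminus R}]\ge\frac{\nu\mu(A)}4+\frac{\nu|R|t}{10\Gamma^2}\ge\frac{\nu z}{10}.
\]
If $\nu<3t$, we use $\Phi\ge0$. In both cases, the conditional expectation of $\Phi(P_J)$ is at least $(\nu-3t)z/20$. Taking expectations proves the lemma.
\end{proof}

\subsection{Choosing the Jobs to Defer}

In Lemma~\ref{lem:lower}, only the cardinality of $R$ matters, so we may pick the risky jobs whose successors weigh least. Let $x$ satisfy \eqref{lp:prec}--\eqref{lp:tail}. For $k\in\mathbb{Z}$, put
\[
t_k=\Gamma2^k,\qquad J_k=\{j:x_j\le2^k\},\qquad B_k=\{j\in J_k: j\text{ is $t_k$-risky}\}.
\]
For $i\in B_k$, put
\[
\rho_{ik}=\frac{\mu_ix_i}{4^k}\in(0,1],\qquad W_{ik}=w(\{j\in J_k:i\preceq j\}).
\]
Let $R_k$ consist of the $\lfloor\sum_{i\in B_k}\rho_{ik}\rfloor$ jobs of $B_k$ with the smallest $W_{ik}$, with ties broken by index.

\begin{lemma}\label{lem:test}
If $x$ also satisfies \eqref{lp:water} for the set $J_k$, then $\E[\tau(P_{J_k\setminus R_k})]\le43\,t_k$.
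\end{lemma}

\begin{proof}
Drop the index $k$ from $t,J,B,R$, and use the notation of Lemma~\ref{lem:lower}. Since $2^k\le t$ and $4^k=t^2/\Gamma^2$,
\[
F(J)\le\sum_{j\in J}\mu_jx_j\le2^k\mu(A)+4^k(|R|+1)\le t\,\big(z+t/\Gamma^2\big).
\]
If $z\ge t/\Gamma^2$, then $F(J)\le2tz$, and the claim follows from Lemma~\ref{lem:lower}.

Otherwise $\mu(A)<t$ and $R=\emptyset$. The latter means that $\sum_{i\in B}\mu_ix_i<t^2/\Gamma^2$. As $x_i\ge\mu_i>t/\Gamma^2$ for $i\in B$ by \eqref{eq:risky}, we get $\mu(B)<t$. Hence $\E[\tau(P_J)]\le\mu(J)<2t$.
\end{proof}

Call $x$ \emph{acceptable} if it satisfies \eqref{lp:prec}--\eqref{lp:tail} and $\E[\tau(P_{J_k\setminus R_k})]\le46\,t_k$ for all $k$. Every feasible LP solution is acceptable; the slack between $43$ and $46$ will absorb numerical errors. Only the levels with
\begin{equation}\label{eq:levels}
\min_j\mu_j\le2^k\le n\max_jx_j
\end{equation}
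need attention. Below this range $J_k=\emptyset$, and above it $R_k=\emptyset$ and $\E[\tau(P)]\le\mu(N)\le t_k$.

\begin{lemma}\label{lem:classes}
Let $x$ be acceptable. Let $\kappa_j$ be the smallest $k$ such that $j\in J_k$ and no job $i\preceq j$ lies in $\bigcup_{l\ge k}R_l$. These classes satisfy the assumptions of Theorem~\ref{thm:graham} with $T=46\,\Gamma$, and
\[
\sum_jw_j2^{\kappa_j}\le34\sum_jw_jx_j.
\]
\end{lemma}

\begin{proof}
By \eqref{lp:prec}, $i\prec j$ implies $\kappa_i\le\kappa_j$. Moreover $N_k\subseteq J_k\setminus R_k$, so $\E[\tau(P_{N_k})]\le46\,\Gamma2^k$.

Say that $j$ is \emph{deferred at level $k$} if $j\in J_k$ and some $i\preceq j$ lies in $R_k$. For $j\in J_k$ we have $t_k\ge2x_j$. So the definition of risky jobs and \eqref{lp:tail} give
\[
\sum_{i\in B_k,\,i\preceq j}\mu_i\le4\sum_{i\preceq j}\E[(P_i-t_k)_+]\le8x_j.
\]
By the choice of $R_k$, and since $\rho_{ik}\le1$, the total weight deferred at level $k$ is at most
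\[
\sum_{i\in R_k}W_{ik}\le\sum_{i\in B_k}\rho_{ik}W_{ik}=\sum_{j\in J_k}w_j\sum_{i\in B_k,\,i\preceq j}\frac{\mu_ix_i}{4^k}\le\sum_{j\in J_k}w_j\frac{8x_j^2}{4^k}.
\]
Every job $j$ has $2^{\kappa_j}<2x_j$ or is deferred at level $\kappa_j-1$. Therefore
\[
\sum_jw_j2^{\kappa_j}\le\sum_jw_j\Big(2x_j+\sum_{k:\,2^k\ge x_j}2^{k+1}\,\frac{8x_j^2}{4^k}\Big)\le34\sum_jw_jx_j.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

It remains to find a cheap acceptable vector. We neither evaluate $F$ nor solve the LP. Instead, as in the round-or-cut method \cite{CFLP}, we use a failed acceptability test as a separating hyperplane.

\begin{lemma}\label{lem:compute}
For explicitly given distributions, an acceptable $x$ with $\sum_jw_jx_j\le4\,\LP$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $x$ satisfy \eqref{lp:prec}--\eqref{lp:tail}, fix $k$, and write $t=t_k$ and $J=J_k\setminus R_k$. We first compute an estimate $\hat\tau_k$ with
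\begin{equation}\label{eq:estimate}
\hat\tau_k\le\E[\tau(P_J)]\le\hat\tau_k+3t.
\end{equation}
Obtain $\tilde P_j$ by rounding $\min\{P_j,nt\}$ down to a multiple of $t/n$. For $j\in J$ we have $\Gamma\mu_j\le t$, so $\E[P_j-\tilde P_j]\le t/n+\Gamma^2\mu_j^2/(4nt)\le2t/n$. By Lemma~\ref{lem:tau}(c), the rounding lowers the expected water level by at most $2t$. As $\tau(\tilde P_J)\le n^2t$, the value
\[
\hat\tau_k=\frac tn\sum_{a=1}^{n^3}\Pr\big[\tau(\tilde P_J)\ge at/n\big]
\]
satisfies \eqref{eq:estimate}. By Lemma~\ref{lem:tau}(a), $\tau(\tilde P_J)\ge u$ is equivalent to $\sum_{j\in J}\min\{\tilde P_j,u\}\ge mu$. For $u=at/n$, the summands are independent and lie on a grid of polynomial size, so the probability can be computed exactly by convolution.

Given a budget $U$, we run the ellipsoid method \cite{GLS} on the set $\mathcal{P}_U$ of feasible solutions of \eqref{LP} of value at most $U$. At a query point $x$, we check the budget and \eqref{lp:prec}--\eqref{lp:tail} directly, and then compute $\hat\tau_k$ for the levels in \eqref{eq:levels}. If some $\hat\tau_k$ exceeds $43t_k$, then $x$ violates \eqref{lp:water} for $J_k$ by Lemma~\ref{lem:test}. We know the coefficients of this constraint, which suffices for a cut through $x$. If no $\hat\tau_k$ exceeds $43t_k$, then $x$ is acceptable and we stop.

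The set $\mathcal{P}_U$ lies in the cube $[0,U/\min_jw_j]^n$. Number the jobs consistently with $\prec$. If $U\ge2\,\LP$, then $\mathcal{P}_U$ contains $x^*+y$ for an optimal $x^*$ and all $y$ with $0\le y_1\le\dots\le y_n\le U/(2w(N))$. So its volume is at least $(U/(2w(N)))^n/n!$, and the method stops with an acceptable point within a polynomial number of steps. We try $U=2^i\sum_jw_j\mu_j$ for $i=1,2,\dots$ and abandon a run that exceeds this number of steps. Since $\sum_jw_j\mu_j\le\LP\le w(N)(\max_jr_j+\mu(N))$, one of polynomially many runs succeeds with $U\le4\,\LP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x$ be the vector from Lemma~\ref{lem:compute} or, for general distributions, an optimal LP solution. Use the classes of Lemma~\ref{lem:classes}. By Theorem~\ref{thm:graham}, Theorem~\ref{thm:valid}, and \eqref{eq:chain},
\[
\sum_jw_j\E[C_j]\le92\,\Gamma\sum_jw_j2^{\kappa_j}+6\sum_jw_j\E[\ell_j]\le(92\cdot34\cdot4\,\Gamma+6)\,\OPT.
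\]
The policy acts only at release dates, at completions, and when the clock reaches one of at most $n$ thresholds. So it can also be executed in polynomial time.
\end{proof}

\section{A Nearly Matching Hardness Result}\label{sec:hard}

The \emph{density} of a subset of a finite set is the fraction of the elements it contains. For a regular graph $G=(V,E)$ and $X,X'\subseteq V$, let $e(X,X')$ be the probability that a uniformly random vertex lies in $X$ and a random neighbor of it lies in $X'$. The following hypothesis is due to Raghavendra and Steurer \cite{RS}; see also \cite{RST}.

\begin{hypothesis}
For every $\eta>0$ there is a $\delta>0$ for which it is NP-hard to distinguish the following two cases for a regular graph.

\textup{Yes:} Some set $X$ of density $\delta$ has $e(X,V\setminus X)\le\eta\delta$.

\textup{No:} Every set $X$ of density $\delta$ has $e(X,X)\le\eta\delta$.
\end{hypothesis}

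\begin{theorem}\label{thm:hard}
Assume the Small Set Expansion Hypothesis. There is a constant $c>0$ such that, for every sufficiently large fixed $\Delta$, it is NP-hard to approximate $\OPT$ within a factor $c\sqrt{\Delta/\ln\Delta}$. No polynomial-time policy has this performance guarantee unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Both statements hold even if all weights are $1$, all release dates are $0$, no chain has more than two jobs, and each $P_j$ takes at most two values.
\end{theorem}

The instance has risky \emph{sources} and very short \emph{sinks}. There are slightly too few machines to start all sources early, so every policy must defer some of them. Deferring those with few successors is a minimum $k$-union problem \cite{CDM}, and we need a gap for it that is almost linear in the in-degree of the sinks. Working with randomly permuted tuples of vertices is a technique from \cite{RS,RST}, and Manurangsi \cite{Man} used it for hypergraph problems. The quantitative gap below comes from a martingale argument in the style of Freedman \cite{Freedman}.

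\subsection{The Precedence Constraints}

We may assume that $\Delta$ is an integer. Set
\[
D=\big\lceil\sqrt{\Delta\ln\Delta}\,\big\rceil,\qquad L=\lceil32\ln(64D)\rceil,\qquad\eta=\frac1{10^4L^3D^2},
\]
and let $\delta$ be given by the hypothesis. We only consider graphs with $|V|$ large and $\delta|V|\ge2$ an integer. A random set $X$ of density $\delta$ then has $\E[e(X,X)]\ge\delta^2/2$. So No instances exist only if $\delta\le2\eta\le1/D$. With $s=\lceil1/(D\delta)\rceil$, we have
\[
1/D\le s\delta\le2/D.
\]

The sources are the tuples in $V^s$. A \emph{sample} of a tuple $a\in V^{Ls}$ is drawn by choosing a uniformly random ordered list of $s$ distinct positions of $a$ and replacing each chosen entry by an independent random neighbor. Consider the experiment that draws $a$ uniformly and then $D$ independent samples of $a$. Its elementary outcomes are equally likely, and there are polynomially many of them. We create one sink per outcome, whose predecessors are the $D$ samples. For $Y\subseteq V^s$, let $\hit(Y)$ be the fraction of sinks that have a predecessor in $Y$.

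\begin{lemma}\label{lem:yes}
In the Yes case, some $Y$ with density in $[1/(2D),2/D]$ has $\hit(Y)\le4L/D$.
\end{lemma}

\begin{proof}
Let $X$ be the set from the Yes case, and let $Y$ consist of the tuples with an entry in $X$. The density of $Y$ is $1-(1-\delta)^s$, which lies between $1-e^{-1/D}\ge1/(2D)$ and $s\delta\le2/D$. A sink is hit only if $a$ has an entry in $X$ or one of the $Ds$ steps to a neighbor enters $X$ from outside. Hence $\hit(Y)\le Ls\delta+Ds\eta\delta\le2L/D+2\eta\le4L/D$.
\end{proof}

The No case rests on the following statement, which says that a single sample rarely reveals much about a symmetric property of $a$.

\begin{lemma}\label{lem:conc}
In the No case, let $H\subseteq V^{Ls}$ be invariant under permuting positions and have density at most $1/4$. Let $a$ be uniform, let $b$ be a sample of $a$, and let $\pi(b)=\Pr[a\in H\mid b]$. Then $\Pr[\pi(b)\ge1/2]\le1/(32D)$.
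\end{lemma}

\begin{proof}
By the symmetry of $H$, we may assume that the sample uses positions $1,\dots,s$ in this order. Since $G$ is regular, we can then draw $b\in V^s$ uniformly, take $a_i$ to be a random neighbor of $b_i$ for $i\le s$, and draw the other entries of $a$ uniformly. Consider the martingale $M_i=\Pr[a\in H\mid b_1,\dots,b_i]$ and its increments $\xi_i=M_i-M_{i-1}$. We have $M_0\le1/4$ and $M_s=\pi(b)$.

Condition on $b_1,\dots,b_{i-1}$, and let
\[
\psi(v)=\Pr[a\in H\mid b_1,\dots,b_{i-1},\,a_i=v]-M_{i-1}.
\]
Then $|\psi|\le1$ and $\xi_i=\bar\psi(b_i)$, where $\bar\psi(v)$ is the average of $\psi$ over the neighbors of $v$.

\smallskip\noindent\emph{The increments have small variance.}
The entries $a_i,\dots,a_{Ls}$ are uniform and independent, also of the earlier entries. By symmetry, conditioning $\mathbf{1}\{a\in H\}-M_{i-1}$ on any one of them, say $a_l$, gives $\psi(a_l)$. These are at least $Ls/2$ mutually orthogonal projections of a variable with variance at most $1/4$. By Bessel's and Jensen's inequalities, for uniform $v$,
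\begin{equation}\label{eq:variance}
\E[\bar\psi(v)^2]\le\E[\psi(v)^2]\le\frac1{2Ls}.
\end{equation}

\smallskip\noindent\emph{Large increments are rare.}
Let $X=\{v:|\psi(v)|>1/(2L)\}$ and $X'=\{v:|\bar\psi(v)|>1/L\}$. By \eqref{eq:variance}, both sets have density at most $2L/s\le2LD\delta$. So each can be partitioned into at most $6LD$ pieces of size at most $\lfloor\delta|V|/2\rfloor$. Any two pieces lie in a common set of density $\delta$, and the No case gives $e(X',X)\le36L^2D^2\eta\delta$. On the other hand, every vertex of $X'$ has more than a $1/(2L)$ fraction of its neighbors in $X$. Hence $X'$ has density at most $72L^3D^2\eta\delta$. A union bound over $i$ yields
\[
\Pr[\xi_i>1/L\text{ for some }i]\le144L^3D\eta\le\frac1{64D}.
\]

\smallskip\noindent\emph{Small increments do not add up.}
Let $\xi_i'=\xi_i\mathbf{1}\{\xi_i\le1/L\}$. Its conditional mean is at most $0$, and its conditional second moment is at most $1/(2Ls)$. As $e^y\le1+y+y^2$ for $y\le1$, the conditional expectation of $\exp(L\xi'_i/4)$ is at most $\exp(L/(32s))$. By Markov's inequality,
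\[
\Pr\Big[\sum_{i=1}^s\xi_i'\ge\frac14\Big]\le e^{L/32-L/16}\le\frac1{64D}.
\]
Outside these two events, $\pi(b)<M_0+1/4\le1/2$.
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, every $Y$ of density $\beta\ge1/(8D)$ has $\hit(Y)\ge1/132$.
\end{lemma}

\begin{proof}
Let $H$ be the set of tuples $a$ whose sample lies in $Y$ with probability at least $\beta/4$. This set is invariant under permuting positions. With $b$ and $\pi$ as in Lemma~\ref{lem:conc},
\[
\E[(1-\pi(b))\mathbf{1}\{b\in Y\}]=\Pr[a\notin H,\ b\in Y]\le\beta/4.
\]
So $\Pr[b\in Y,\ \pi(b)<1/2]\le\beta/2$. Since $b$ is uniform, $\Pr[\pi(b)\ge1/2]\ge\beta/2\ge1/(16D)$. Lemma~\ref{lem:conc} now shows that $H$ has density greater than $1/4$. For $a\in H$, one of $D$ independent samples lies in $Y$ with probability at least $1-e^{-D\beta/4}\ge1-e^{-1/32}\ge1/33$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

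\begin{proof}
Let $n_0=|V|^s$ be the number of sources, $n_1\ge n_0^2$ the number of sinks, and $n=n_0+n_1$. Set $q=1/\Delta$ and $\varepsilon=1/n^2$. Every sink has length $\varepsilon$. A source is \emph{long}, with length $1$, with probability $q$, and has length $\varepsilon$ otherwise. Its squared coefficient of variation is at most $(1-q)/q\le\Delta$. All weights are $1$, and the number of machines is
\[
m=\Big\lceil\Big(1-\frac1{4D}\Big)qn_0\Big\rceil.
\]
Below, ``with high probability'' means with probability $1-e^{-\Omega(n_0)}$ for fixed $\Delta$. Each such claim follows from Hoeffding's inequality.

\smallskip\noindent\emph{Yes case.}
Take $Y$ from Lemma~\ref{lem:yes}. With high probability, each of $Y$ and its complement contains fewer than $m$ long sources. We use three rounds, which begin at times $0$, $2$, and $4$. In each round, jobs are started one at a time, $\varepsilon$ apart, on a free machine. The first round starts the sources outside $Y$, followed by the sinks whose predecessors all lie outside $Y$ and are not long. The second round starts the sources in $Y$, and the third starts the remaining sinks. If no machine is free when one is needed, we finish the remaining jobs sequentially, by time $n_0+5$.

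With high probability this does not happen. Then the sinks of the first round complete by time $1/n$, and all jobs complete by time $5$. The expected fraction of sinks left for the third round is at most $\hit(Y)+Dq$. For large $|V|$, we obtain
\[
\OPT\le5n_1\Big(\frac{4L}D+Dq\Big)+1+5n_0+n(n_0+5)e^{-\Omega(n_0)}\le c_1n_1\sqrt{\frac{\ln\Delta}\Delta}
\]
with an absolute constant $c_1$.

\smallskip\noindent\emph{No case.}
Fix any policy. In the order in which the sources are started, their lengths are independent and identically distributed. So, with high probability, the first $\lfloor(1-\frac1{8D})n_0\rfloor$ of them include at least $m$ long ones. A long source that starts before time $1$ keeps its machine until at least time $1$, so no further source can then start before time $1$. The sources not started before time $1$ thus form a set of density at least $1/(8D)$. Lemma~\ref{lem:no} applies to every such set, however it depends on the realization. Hence $\sum_jC_j\ge n_1/132$ with high probability, and $\OPT\ge n_1/133$ for large $|V|$.

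\smallskip
Let $c=1/(1000\,c_1)$. An estimate of $\OPT$ within a factor $c\sqrt{\Delta/\ln\Delta}$ distinguishes the two cases. Given a polynomial-time policy with this guarantee, we simulate it on one random realization. In the Yes case its expected cost is at most $n_1/1000$, so its cost is below $n_1/132$ with probability more than $3/4$. In the No case its cost is at least $n_1/132$ with high probability. This puts an NP-hard problem in BPP.
\end{proof}

\section{Discussion}

The upper and lower bounds reflect the same trade-off. Suppose that risky jobs are long with probability $1/\Delta$, and measure time in units of their long outcome. A job with $D\le\Delta$ risky predecessors has expected completion time $\Omega(D/\Delta)$, so letting it wait for one unit loses a factor of at most $O(\Delta/D)$. Choosing the deferred jobs one by one, without regard to shared successors, loses a factor of at most about $D$. The two losses meet at $D=\sqrt\Delta$. Theorem~\ref{thm:hard} indicates that efficient algorithms can exploit shared successors only to a very limited extent.

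Several gaps remain. The lower bound depends on the Small Set Expansion Hypothesis and is a factor of order $\sqrt{\log\Delta}$ below the upper bound. It also uses many machines, so it says nothing about fixed $m$. The constant in Theorem~\ref{thm:upper} is large and has not been optimized; for moderate $\Delta$, the guarantee of Skutella and Uetz \cite{SU} is better. Finally, our policy is computed from the full distributions, and we do not know whether the means and $\Delta$ suffice for a guarantee of order $\sqrt\Delta$.

\end{document}
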